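\documentclass[letterpaper, DIV=17]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calN}{\mathcal N}
\newcommand{\calD}{\mathcal D}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
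\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The Regularity Threshold for Normality Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manai recently showed that a $C^2$ map which preserves normality is affine, and that a $C^{1,1}$ map need not be. We locate the threshold between these two behaviors. The classification remains valid as soon as the second derivative is continuous in measure at a polynomial rate, and it fails for every weaker rate. In particular, it holds in $W^{s,p}$ if and only if $s>2$. It suffices to assume that each absolutely normal number is sent to a number which is normal in at least one base. We also show that a normality preserving $C^1$ map has a rational derivative on a set of positive measure in every interval, and that no strictly convex function preserves normality. Our counterexamples are twice differentiable everywhere, are affine on no interval, and preserve normality in both directions. Finally, the normality preserving $C^{1,1}$ maps form a complete coanalytic set, so no Borel condition describes them.
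\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Normal numbers; deterministic numbers; normality preserving maps; Weyl sums; Besov spaces.\\
\noindent\textbf{MSC}: Primary 11K16; Secondary 26A24, 46E35, 03E15.

\section{Introduction}

By Borel's theorem, almost every real number is normal in every base~\cite{Borel09}; see~\cite{Bug12} for the theory which has grown from it. A diffeomorphism therefore sends almost every normal number to a normal number. To ask this of \emph{every} normal number is a severe restriction. In this paper we determine how much smoothness it takes for this restriction to leave only affine maps.

Let us fix the terminology. A real number is simply normal in an integer base $b\ge2$ if each digit has frequency $1/b$ in the expansion of its fractional part, and it is $b$-normal if each word of length $k$ has frequency $b^{-k}$. We write $\calN_b$ for the set of $b$-normal numbers and $\calN:=\bigcap_{b\ge2}\calN_b$ for the set of absolutely normal numbers. A map $f$ on an interval $I$ preserves a set $S$ if $f(S\cap I)\subseteq S$. Lebesgue measure is denoted by $\lambda$.

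The affine preservers are known. Wall~\cite{Wall49} proved that
\begin{equation}\label{eq:Wall}
 x\in\calN_b\iff ax+c\in\calN_b\qquad(a\in\Q\setminus\{0\},\ c\in\Q),
\end{equation}
and irrational slopes are excluded by the work of Dayan, Ganguly and Weiss~\cite{DGW24}. Rauzy~\cite{Rauzy76} identified
\[
 \calD_b:=\{c\in\R:\ \calN_b+c\subseteq\calN_b\}
\]
with the numbers which are completely deterministic in base $b$; see also~\cite{BD25}. Our starting point is the paper of Manai~\cite{Manai}. It shows that the translations preserving $\calN$ are those by elements of $\bigcap_b\calD_b$, and that the non-constant $C^2$ maps preserving $\calN_b$ are the maps $ax+c$ with $a\in\Q\setminus\{0\}$ and $c\in\calD_b$, with the analogous list for $\calN$. It also constructs a non-affine $C^{1,1}$ map which preserves every $\calN_b$. That map is locally affine on a dense open set.

The property which separates the two cases turns out to be a rate of continuity in measure. For a measurable function $u$ on an interval $J$, put $\Delta_\tau u(x):=u(x+\tau)-u(x)$ and
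\[
 m_J(u;\eta,r):=\sup_{0<\tau\le r}\lambda\{x\in J:\ x+\tau\in J,\ |\Delta_\tau u(x)|>\eta\}.
\]
A \emph{gauge} is a function $\Omega:(0,\infty)^2\to[0,\infty)$ which is non-increasing in its first variable. We call it \emph{tame} if there is a $\delta>0$ such that
\begin{equation}\label{eq:tame}
 \text{for every }\eta>0\text{ there are arbitrarily small }r\text{ with }\Omega(\eta,r)\le r^\delta .
\end{equation}
A measurable function $u$ on $I$ is tame if $m_J(u;\cdot,\cdot)$ is tame for every compact interval $J\subset I$. Continuous functions are tame, since for them $m_J(u;\eta,r)=0$ when $r$ is small. By Markov's inequality, so are the functions of bounded variation and all functions in $W^{s,1}_\loc$, however small $s>0$ is.

\begin{theorem}\label{thm:main}
Let $I$ be a nonempty open interval and let $f\in C^1(I)\cap W^{2,1}_\loc(I)$ have a tame second derivative. Let $\calB$ be any nonempty set of integer bases. Then
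\begin{equation}\label{eq:weak}
 f(\calN\cap I)\subseteq\bigcup_{b\in\calB}\calN_b
\end{equation}
if and only if there is a $b\in\calB$ such that either $f\equiv c$ with $c\in\calN_b$, or
\[
 f(x)=ax+c,\qquad a\in\Q\setminus\{0\},\quad c\in\calD_b .
\]
\end{theorem}

The case $\calB=\{b\}$ classifies the preservers of $\calN_b$, and using it for every $b$ classifies the preservers of $\calN$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{Manai} and weakens both of its hypotheses. It shows, for instance, that if $x+c$ is normal in some base for each $x\in\calN$, then one base serves for all $x$.

The proof in~\cite{Manai} uses the Fourier decay of non-linear images of self-similar measures~\cite{BB25}, which requires an interval on which $f''$ does not vanish. We have no such interval at our disposal, and we argue with the first derivative instead. Recall that $f$ has the \emph{strict derivative} $\gamma$ at $x$ if $(f(y)-f(z))/(y-z)\to\gamma$ as $y,z\to x$ with $y\ne z$.

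\begin{theorem}\label{thm:slope}
Let $f$ be any real function on an open interval $I$. Suppose that there is a tame function $u$ with $\lambda\{u\neq0\}>0$ such that $f$ has an irrational strict derivative at almost every point of $\{u\ne0\}$. Then the set
\[
 \{x\in\calN\cap I:\ f(x)\text{ is simply normal in no base}\}
\]
has Hausdorff dimension $1$.
\end{theorem}

One may take for $u$ the indicator function of an interval. Hence \emph{a $C^1$ map satisfying \eqref{eq:weak} has a rational derivative on a set of positive measure in every interval}. A convex function has a strict derivative outside a countable set, so also \emph{no strictly convex function satisfies \eqref{eq:weak}}. For $f(x)=\gamma x$ with $\gamma$ irrational, dimension $1$ was obtained in \cite[Corollary~2.6]{Manai} with the weaker conclusion $f(x)\notin\calN$. Typical points of $C^1$ images of self-similar measures are known to be normal in bases independent of a contraction ratio~\cite{HS15,ABS22}; here we need the dependent bases as well. Theorems~\ref{thm:main} and~\ref{thm:slope} are proved in Section~\ref{sec:rigid}, using only the elementary estimates of Section~\ref{sec:weyl}.

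We next show that condition \eqref{eq:tame} cannot be relaxed. Write $\av{u}_Q$ for the mean of $u$ over an interval $Q$, and $\osc(u,Q):=\av{|u-\av{u}_Q|}_Q$ for its mean oscillation.

\begin{theorem}\label{thm:example}
Let $\Omega$ be a gauge which is not tame. Let $\omega:(0,1]\to(0,\infty)$ be non-decreasing, with $r^{-\delta}\omega(r)\to\infty$ as $r\to0$ for every $\delta>0$. There is an everywhere twice differentiable $f:\R\to\R$ with $\frac12\le f'\le2$ and $|f''|\le1$ which is affine on no interval and satisfies
\[
 f(\calN_b)=\calN_b\qquad\text{for every }b\ge2 .
\]
Moreover,
\begin{enumerate}[(i)]
\item $m_\R(f'';\eta,r)\le\Omega(\eta,r)$ for every $\eta>0$ and all $r\le r_0(\eta)$;
\item $\|\Delta_\tau f''\|_{L^1(\R)}\le\omega(\tau)$ for $0<\tau\le1$;
\item $\osc(f'',Q)\le1/\log(1/|Q|)$ for every interval $Q$ with $|Q|\le\frac12$.
\end{enumerate}
\end{theorem}

As in \cite[Lemma~4.3]{Manai}, we make the map rational-affine near nonnormal numbers and correct two moments of its second derivative. Our corrections take place at prescribed scales, which lets us treat the domain and the range together. The second derivative is reduced to zero in many small steps, which gives the three estimates. The construction occupies Section~\ref{sec:flex}.

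Call a class of continuous functions on $I$ \emph{rigid} if all its members which preserve $\calN_b$ are affine. In the next statement the answer is the same for every $b$, and also for $\calN$.

\begin{cor}\label{cor:spaces}
Let $s>0$ and $1\le p,q\le\infty$, and let $\omega:(0,1]\to(0,\infty)$ be non-decreasing.
\begin{enumerate}[(a)]
\item The Sobolev class $W^{s,p}_\loc$ is rigid if and only if $s>2$. The Besov class $B^s_{p,q,\loc}$ is rigid if and only if $s>2$ or $(s,p,q)=(2,\infty,1)$.
\item For $p<\infty$, the class of $f\in W^{2,p}_\loc$ with $\|\Delta_\tau f''\|_{L^p}=O(\omega(\tau))$ locally is rigid if and only if $\liminf_{r\to0}r^{-\delta}\omega(r)=0$ for some $\delta>0$.
\item The class of $f\in W^{2,1}_\loc$ with $\osc(f'',Q)=O(\omega(|Q|))$ locally is rigid if and only if $\liminf_{r\to0}\omega(r)\log(1/r)=0$.
\end{enumerate}
\end{cor}

One might still hope to classify the $C^{1,1}$ preservers by a longer list. The list in Theorem~\ref{thm:main} is a Borel set, because $\calN_b$ and $\calD_b$ are Borel~\cite{AJM22}. Our last result, proved in Section~\ref{sec:borel}, rules out any description of this kind. Let $\mathcal X$ be the compact subset of $C^1([0,1])$ defined by $f(0)=0$, $f(1)=1$, $\frac12\le f'\le2$ and $\Lip(f')\le1$.

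\begin{theorem}\label{thm:borel}
For every $b\ge2$, the set of $f\in\mathcal X$ which preserve $\calN_b$ is complete coanalytic, and in particular not Borel. The same holds for $\calN$.
\end{theorem}

We do not decide whether $\bigcap_b\calD_b=\Q$, a question which is also left open in~\cite{Manai}.

\section{Weyl sums over ranges of scales}\label{sec:weyl}

Put $e(x):=\exp(2\pi ix)$ and $\|x\|:=\dist(x,\Z)$. To compare different bases, we cut all Weyl sums according to the size of their frequencies. For integers $d\ge2$, $h\ge1$, $k\ge1$ and reals $0\le s\le t$, let
\[
 S_{d,h}(x;s,t):=\sum_{n:\ 2^s\le d^n<2^t}e(hd^nx),\qquad
 V_k(x;s,t):=\max_{2\le d\le k+1,\ 1\le h\le k}|S_{d,h}(x;s,t)| .
\]
Each sum has at most $t-s+1$ terms. The quantity $V_k$ increases with $k$, is subadditive in the range $[s,t]$, and satisfies
\begin{equation}\label{eq:lip}
 |V_k(x;s,t)-V_k(x';s,t)|\le4\pi k\,2^t|x-x'| .
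\end{equation}
Two bases are \emph{dependent} if the ratio of their logarithms is rational. They are then powers of a common integer and have the same normal numbers~\cite{Bug12}.

\subsection{Three estimates}

The first two lemmas are versions of standard facts.

\begin{lemma}\label{lem:glue}
Let $T_{j+1}\ge2T_j>0$ for all $j$. Suppose that for each $k$ we have $V_k(x;T_j,t)\le3t/k$ for all large $j$ and all $t\in[T_j,T_{j+1}]$. Then $x\in\calN$. In particular, this holds if $V_k(x;T_k,t)\le3t/k$ for all $k$ and all $t\in[T_k,T_{k+1}]$.
\end{lemma}

\begin{proof}
Summing a geometric series gives $\limsup_{t\to\infty}V_k(x;0,t)/t\le9/k$. The left side increases with $k$, so it is zero for each $k$. Now apply Weyl's criterion~\cite{Weyl1916}.
\end{proof}

Let us define the exceptional sets
\[
 B_k(s):=\{x\in\R:\ V_k(x;s,t)>t/k\text{ for some }t\ge s\}.
\]

\begin{lemma}\label{lem:LD}
There are rationals $1\ge\kappa_1\ge\kappa_2\ge\dots>0$ and reals $s_k$ such that, for $s\ge s_k$ and every interval $J$,
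\[
 \lambda(B_k(s)\cap J)\le2^{-\kappa_ks}(|J|+2^{-s}).
\]
\end{lemma}

\begin{proof}
Fix $d\le k+1$ and $h\le k$, and write $\Sigma_n(z):=\sum_{0\le j<n}e(hd^jz)$. Choose $L$ with $d^L\ge4\pi k^2$ and replace each fractional part $\{d^jz\}$ by its first $L$ digits. This changes $\Sigma_n$ by at most $n/(2k)$. For $z$ uniform in $[0,1]$, the new terms are centered, and they are independent along each residue class of $j$ modulo $L$. By Hoeffding's inequality, $|\Sigma_n(z)|>n/k$ has probability at most $Ce^{-\kappa n}$, where $C,\kappa>0$ depend only on $k$.

Let $s\ge1$ and let $d^{n_0}$ be the least power of $d$ which is at least $2^s$. Then $S_{d,h}(x;s,t)=\Sigma_n(d^{n_0}x)$ for some $n\le t$. If this sum exceeds $t/k$ in modulus, then $n>s/k$ and $|\Sigma_n(d^{n_0}x)|>n/k$. All such $x$ lie in a set of period $d^{-n_0}\le2^{-s}$ and density at most $\sum_{n>s/k}Ce^{-\kappa n}$. Summing over $d$ and $h$ proves the bound. It remains true when $\kappa_k$ is decreased.
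\end{proof}

The third estimate concerns points with biased digits. Let $D_1,D_2,\ldots$ be independent with $\Prob(D_j=0)=\frac34$ and $\Prob(D_j=1)=\frac14$. For an integer $B\ge2$, put
\[
 Z_{B,N}:=\sum_{j>N}D_jB^{-j}\in[0,B^{-N}].
\]
We use Fourier products in the manner of Cassels and Schmidt~\cite{Cass59,Schmidt1960}, together with their decay at irrational arguments \cite[Lemma~2.2]{Manai}. Only boundedly many digits are used at a time. For this reason no second derivative enters.

\begin{lemma}\label{lem:moment}
Let $B,d\ge2$ and $h\ge1$ be integers, $\gamma\ne0$ and $0<\sigma<1$. Assume that $\gamma$ is irrational or that $B$ and $d$ are independent. There are $\zeta>0$ and $N_0$ with the following property. If $N\ge N_0$, $T=N\log_2B$, and all difference quotients of $G:[0,B^{-N}]\to\R$ are within $\zeta$ of $\gamma$, then
\[
 \Prob\Big(\max_{T\le t\le2T}|S_{d,h}(G(Z_{B,N});T,t)|>\sigma T\Big)\le\sigma .
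\]
\end{lemma}

\begin{proof}
Let $P_L(x):=\prod_{i=0}^{L-1}\big|\frac34+\frac14e(B^ix)\big|$. Since $\|Bx\|=B\|x\|$ whenever $\|x\|<1/(2B)$, an irrational $x$ satisfies $\|B^ix\|\ge1/(2B)$ infinitely often. Hence $P_L(x)\to0$ as $L\to\infty$ for irrational $x$.

Write $d^n=\vartheta_nB^{j_n}$ with $j_n\in\Z$ and $1\le\vartheta_n<B$. If the bases are dependent, $(\vartheta_n)$ is a periodic sequence of rationals. Otherwise $\log_B\vartheta_n$ is uniformly distributed in $[0,1)$. In both cases $(\vartheta_n)$ has a limiting distribution $\nu$, and $h\gamma\vartheta$ is irrational for $\nu$-almost every $\vartheta$. Put $\xi:=\sigma^4/216$. By dominated convergence we may fix $L$ with
\begin{equation}\label{eq:average}
 \lim_{M\to\infty}\frac1M\sum_{n<M}P_L(h\gamma\vartheta_n)=\int P_L(h\gamma\vartheta)\,d\nu(\vartheta)<\xi .
\end{equation}
Then fix $\zeta>0$ and $K\ge1$ with $2\pi hB^{L+1}(\zeta+|\gamma|2^{-K})\le\xi$.

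Suppose that $j_n\ge N+L$ and $m\le n-K$. Decompose $Z=Z_{B,N}$ as $Z^*+B^{-j_n}W$, where $W:=\sum_{i=0}^{L-1}D_{j_n-i}B^i\le B^L$ is independent of $Z^*$. For some random $\gamma'$ with $|\gamma'-\gamma|\le\zeta$,
\[
 h(d^n-d^m)\big(G(Z)-G(Z^*)\big)=h\vartheta_n(1-d^{m-n})\gamma'W .
\]
This differs from $h\gamma\vartheta_nW$ by at most $\xi/(2\pi)$. Conditioning on $Z^*$ gives
\[
 \big|\E\,e\big(h(d^n-d^m)G(Z)\big)\big|\le P_L(h\gamma\vartheta_n)+\xi .
\]
For $T\le t\le2T$, the sum $S_{d,h}(G(Z);T,t)$ has at most $T+1$ terms. Their indices satisfy $n<2T$ and $j_n\ge N$. The last bound thus applies to all but $O(T)$ of the pairs $m\le n$. By \eqref{eq:average},
\[
 \E|S_{d,h}(G(Z);T,t)|^2\le O(T)+2(T+1)\sum_{n<2T}\big(P_L(h\gamma\vartheta_n)+\xi\big)\le9\xi T^2
\]
for large $N$, uniformly in $G$ and $t$. Take a grid of at most $6/\sigma$ points in $[T,2T]$ with mesh at most $\sigma T/4$. By Chebyshev's inequality, the probability that the sum exceeds $\sigma T/2$ in modulus at some grid point is at most $216\xi/\sigma^3=\sigma$. Between grid points the sum changes by at most $\sigma T/4+1$.
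\end{proof}

\subsection{Balanced cells}

Fix $\eps\in(0,\frac12)$ and put $N^+:=N+\lceil\eps N\rceil\le2N$. A \emph{cell} of level $N$ in base $b$ is an interval $[jb^{-N},(j+1)b^{-N}]$ with $j\in\Z$. A cell of level $N^+$ is \emph{$k$-balanced} for a function $g$ if it contains a point $y$ with
\begin{equation}\label{eq:balanced}
 V_k(g(y);N\log_2b,t)\le t/k\qquad(N\log_2b\le t\le N^+\log_2b).
\end{equation}
It is \emph{biased} if, for its interior points, at least two thirds of the digits in positions $N+1,\ldots,N^+$ are zero. A number which is interior to a biased cell for infinitely many $N$ is not simply normal in base $b$.

The next two lemmas provide cells on which $y$ looks nonnormal while $g(y)$ looks normal. The first treats irrational slopes and the second translations.

\begin{lemma}\label{lem:cell}
Given $b$, $k$ and an irrational $\gamma$, there are $\zeta>0$ and $N_0$ such that the following holds. If $Q$ is a cell of level $N\ge N_0$ and all difference quotients of $g:Q\to\R$ are within $\zeta$ of $\gamma$, then $Q$ contains a biased cell of level $N^+$ which is $k$-balanced for $g$.
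\end{lemma}

\begin{proof}
Let $q$ be the left endpoint of $Q$. Apply Lemma~\ref{lem:moment} with $B=b$, $G(z)=g(q+z)$ and $\sigma=1/(2k^2)$ to the $k^2$ pairs $(d,h)$. Then $y=q+Z_{b,N}$ satisfies \eqref{eq:balanced} with probability at least $\frac12$. It lies in the subcell of $Q$ with digits $D_{N+1},\ldots,D_{N^+}$. By the law of large numbers, this subcell is biased with probability tending to $1$.
\end{proof}

\begin{lemma}\label{lem:translation}
Let $c\notin\calD_b$. There are an integer $h_0\ge1$ and a $\beta>0$ such that, for each $k$, the following holds for infinitely many $N$. Every cell of level $N$ contains a cell $Q'$ of level $N^+$ which is $k$-balanced for $y\mapsto y-c$ and satisfies
\begin{equation}\label{eq:defect}
 \Big|\sum_{N\le n<N^+}e(h_0b^ny)\Big|\ge\beta N\qquad(y\in Q').
\end{equation}
\end{lemma}

\begin{proof}
We use a finite version of the sparse perturbation in \cite[Lemma~3.5]{Manai}. Choose $x_0\in\calN_b$ with $y_0:=x_0+c\notin\calN_b$. For some $h_0\ge1$ the sums $\Sigma_n:=\sum_{0\le j<n}e(h_0b^jy_0)$ satisfy $\ell:=\limsup|\Sigma_n|/n>0$. Consecutive values of $N^+$ differ by at most $2$, so $\limsup|\Sigma_{N^+}|/N=(1+\eps)\ell$. With $\beta:=\eps\ell/4$, there are therefore infinitely many $N$ with $|\Sigma_{N^+}-\Sigma_N|\ge3\beta N$.

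Given $k$, fix an integer $R>4\pi\max\{h_0/\beta,k^2\}$ and then take such an $N$ large. Put $B=b^R$, $T=N\log_2b$ and $Z=Z_{B,\lceil N/R\rceil}\in[0,b^{-N}]$. For a cell $Q$ of level $N$, choose $q_0\in b^{-N}\Z$ with $y_0+q_0\in Q$. For each realization of $Z$, one of the two points
\[
 y=y_0+q+Z,\qquad q\in\{q_0,\ q_0-b^{-N}\},
\]
lies in $Q$. We estimate the Weyl sums for both of them.

Suppose first that $d$ and $b$ are powers of an integer $a$, and write $B=a^p$. If $d^n\ge2^T=b^N$, then $d^nq\in\Z$. If $m\equiv i\pmod p$ with $0\le i<p$, then $\|a^mZ\|\le a^i/(B-1)$. These bounds sum to at most $1$ over a period, and the exponents $m$ with $a^m<2^{2T}$ meet at most $2N/R+1$ periods. Hence, for all $x\in\R$ and $T\le t\le2T$,
\[
 |S_{d,h}(x+q+Z;T,t)-S_{d,h}(x;T,t)|\le2\pi h(2N/R+1).
\]
Taking $x=y_0$ shows that the sum in \eqref{eq:defect} has modulus at least $2\beta N$ at $y$. Taking $x=x_0\in\calN_d$ shows that $|S_{d,h}(y-c;T,t)|\le T/k$ for $h\le k$.

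For the bases $d\le k+1$ independent of $b$, we apply Lemma~\ref{lem:moment} with $\gamma=1$, $G(z)=x_0+q+z$ and $\sigma=1/(4k^2)$. The sums there start at $\lceil N/R\rceil\log_2B$, which exceeds $T$ by a bounded amount. With probability at least $\frac12$ we obtain $|S_{d,h}(y-c;T,t)|\le T/k$ for all these $d$, all $h\le k$, all $t\in[T,2T]$ and both values of $q$. Fix such a realization and take the point $y\in Q$. Let $Q'\subset Q$ be a cell of level $N^+$ containing it. Then $Q'$ is $k$-balanced. The sum in \eqref{eq:defect} varies by at most $4\pi h_0$ on $Q'$, so \eqref{eq:defect} holds.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{A nested construction}

We now pass through infinitely many balanced cells. Between two of them we follow Lebesgue-typical points for a long time. A balanced cell is a very small part of the cell which contains it, so it might miss the set where the slope is irrational. The second condition in \eqref{eq:hyp} below prevents this.

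\begin{prop}\label{prop:nested}
Let $g$ be bi-Lipschitz on a compact interval $Y$, let $w:Y\to[0,\infty)$ be measurable with $\lambda\{w>0\}>0$, and let $\delta>\eps$. Let $b_1,b_2,\ldots$ be bases. For all $k$ and $N$, let $\calW_{k,N}$ be a family of cells in $Y$, of level $N^+$ in base $b_k$, which are $k$-balanced for $g$. Let $U_{k,N}$ be the union of the cells of level $N$ in base $b_k$ which contain a member of $\calW_{k,N}$. Suppose that for each $k$ and each $\eta>0$ there is a sequence of $N\to\infty$ along which, with $\rho=b_k^{-N}$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
 \lambda(\{w>0\}\setminus U_{k,N})\to0,\\
 \lambda^2\{(y,y')\in Y^2:\ |y-y'|\le\rho,\ |w(y)-w(y')|>\eta\}=O(\rho^{1+\delta}).
\end{gathered}
\end{equation}
Then there are $N_k\to\infty$ and a set $F\subset Y$ of Hausdorff dimension at least $1-2\eps$ such that $g(F)\subset\calN$ and each family $\calW_{k,N_k}$ covers $F$.
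\end{prop}

\begin{proof}
Let $L\ge1$ be a bi-Lipschitz constant of $g$. Fix $\delta'\in(\eps,\delta)$ and $\theta>0$ with $\lambda\{w>\theta\}>0$. By Lemma~\ref{lem:LD}, an interval $P\subset Y$ of length $2^{-T}$ with $T\ge s_k$ satisfies
\begin{equation}\label{eq:pullback}
 \lambda\big(P\cap g^{-1}(B_k(T))\big)\le L(L+1)2^{-\kappa_kT}|P| .
\end{equation}
We construct finite families $\calF_k$ of non-overlapping closed intervals of length $2^{-T_k}$, with $T_k\ge8\pi k^2L$, such that
\begin{equation}\label{eq:invariant}
 \lambda(A_k\cap P)\ge\tfrac34|P|\quad(P\in\calF_k),\qquad\text{where }A_k:=\{w>\theta/k\}\setminus g^{-1}(B_k(T_k)).
\end{equation}
By \eqref{eq:pullback}, we may let $\calF_1$ consist of one short interval around a density point of $\{w>\theta\}$.

Given $\calF_k$, take $N=N_k$ large in the sequence belonging to $k$ and $\eta=\theta/k-\theta/(k+1)$. Write $\rho=\rho_k=b_k^{-N}$. We \emph{select} a cell $Q$ of level $N$ in base $b_k$ if
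\begin{enumerate}[(a)]
\item $Q$ lies in some $P\in\calF_k$ and $\lambda(A_k\cap Q)\ge\rho/2$;
\item $Q$ contains a member of $\calW_{k,N}$;
\item $\lambda\{y\in Q:\ w(y)\le\theta/(k+1)\}\le\rho^{1+\delta'}$.
\end{enumerate}
By \eqref{eq:invariant}, the cells with (a) cover a proportion at least $\frac12-o(1)$ of each $P$. Those among them which violate (b) have total length at most $2\lambda(\{w>0\}\setminus U_{k,N})=o(1)$. A cell which satisfies (a) and violates (c) contributes at least $\rho^{2+\delta'}/2$ to the second measure in \eqref{eq:hyp}. Such cells have total length $O(\rho^{\delta-\delta'})$. Hence the selected cells cover at least one third of each $P$.

Form $\calF_{k+1}$ by choosing one member of $\calW_{k,N}$ in each selected cell. These intervals have length at least $\rho^{1+\eps}/b_k$. Since $\delta'>\eps$, condition (c) and \eqref{eq:pullback} give \eqref{eq:invariant} for $k+1$ when $N$ is large. We also require $N\ge k$ and $T_{k+1}\ge2T_k$. Let $F$ be the set of limit points of the chains $P_1\supset P_2\supset\cdots$ with $P_k\in\calF_k$.

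Let $y\in F$ and fix $k$. Then $y\in Q'\subset Q$ with $Q'\in\calF_{k+1}$ and $Q$ selected. Put $T':=N_k\log_2b_k$. The cell $Q$ contains a point of $A_k$, so \eqref{eq:lip} gives $V_k(g(y);T_k,t)\le t/k+4\pi kL$ for $T_k\le t\le T'$. As $Q'$ is $k$-balanced, we likewise have $V_k(g(y);T',t)\le t/k+4\pi kL$ for $T'\le t\le T_{k+1}$. Together these yield $V_k(g(y);T_k,t)\le3t/k$ on $[T_k,T_{k+1}]$. By Lemma~\ref{lem:glue}, $g(y)\in\calN$.

It remains to estimate the dimension. Define a probability measure $\mu$ on $F$ by dividing the mass assigned to each interval equally among its successors. Suppose that each $P\in\calF_k$ receives mass at most $H_k|P|$. Then each successor receives at most $3H_k\rho_k$, so we may take $H_{k+1}=3b_kH_k\rho_k^{-\eps}$. The number $H_k$ is known before $N_k$ is chosen, so we can arrange that $H_{k+1}\le\rho_k^{-2\eps}$. An interval $J$ with $\rho_{k+1}\le|J|<\rho_k$ meets at most $3|J|/\rho_{k+1}$ cells of length $\rho_{k+1}$. Therefore
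\[
 \mu(J)\le9H_{k+1}|J|\le9|J|^{1-2\eps},
\]
and the mass distribution principle completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slope}: irrational derivatives}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Choose a density point of $\{u\ne0\}$ at which $f$ has an irrational strict derivative. This derivative is non-zero, so $f$ is bi-Lipschitz on a compact interval $J\subset I$ around the point. Put $Y=f(J)$, $g=(f|_J)^{-1}$ and $w=|u|\circ g$, and let $L$ be a bi-Lipschitz constant of $g$. Then $\lambda\{w>0\}>0$. Let $\delta$ be as in \eqref{eq:tame} for $m_J(u;\cdot,\cdot)$, and let $0<\eps<\min\{\delta,\frac12\}$. Let $(b_k)$ contain every base infinitely often, and let $\calW_{k,N}$ consist of all biased $k$-balanced cells in $Y$ of level $N^+$ in base $b_k$.

At almost every $y\in\{w>0\}$, the function $g$ has an irrational strict derivative. By Lemma~\ref{lem:cell}, almost every such $y$ lies in $U_{k,N}$ for all large $N$. This gives the first condition in \eqref{eq:hyp} along the full sequence of $N$. After a change of variables, the measure in the second condition is at most $2L^3\rho\,m_J(u;\eta,L\rho)$. For each small $r$ with $m_J(u;\eta,r)\le r^\delta$, take the least $N$ with $Lb_k^{-N}\le r$. Then $L\rho\le r<Lb_k\rho$, and the second condition follows.

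Let $F$ be the set given by Proposition~\ref{prop:nested}. For every base, each irrational $y\in F$ is interior to biased cells of arbitrarily high level. So $y$ is simply normal in no base. The set in the theorem therefore contains $g(F\setminus\Q)$, which has dimension at least $1-2\eps$. Finally, let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed maps satisfy \eqref{eq:weak} by \eqref{eq:Wall} and the definition of $\calD_b$. Conversely, assume \eqref{eq:weak}. Since $f\in C^1$, its derivative is strict at every point. The function $f''$ vanishes almost everywhere on each level set of $f'$, and hence almost everywhere on $\{f'\in\Q\}$. If $f$ were not affine, Theorem~\ref{thm:slope} with $u=f''$ would contradict \eqref{eq:weak}. So $f(x)=ax+c$, and the same theorem with $u\equiv1$ shows that $a\in\Q$. The case $a=0$ is clear.

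Suppose that $a\ne0$ and that $c\notin\calD_b$ for every $b\in\calB$. We apply Proposition~\ref{prop:nested} on a compact interval $Y\subset f(I)$, with $g(y)=y-c$, $w\equiv1$, $\eps=\frac14$ and $\delta=1$. Let $(b_k)$ run through $\calB$, taking each value infinitely often, and let $\calW_{k,N}$ consist of the cells in $Y$ supplied by Lemma~\ref{lem:translation}. We obtain a $y\in Y$ with $y-c\in\calN$. For each $b\in\calB$, this $y$ satisfies \eqref{eq:defect} for infinitely many $N$, with $h_0$ and $\beta$ depending only on $b$. Hence $y\notin\calN_b$ for all $b\in\calB$. But $y=f(x)$ with $x=(y-c)/a\in\calN\cap I$, contrary to \eqref{eq:weak}.
\end{proof}

\section{Non-affine normality preserving maps}\label{sec:flex}

An affine map is \emph{rational-affine} if both coefficients are rational. A continuous function is \emph{polygonal} if it is rational-affine on each interval of a locally finite partition of $\R$. Polygonal functions are closed under rational linear combinations, maxima and minima. Their moments over intervals with rational endpoints are rational. Dyadic intervals are closed and have length at most $1$. For an interval $Q$, the concentric intervals of length $3|Q|$ and $|Q|/2$ are denoted by $3Q$ and $Q^*$.

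\subsection{A local modification}

We need cutoff functions of small mean oscillation around a sparse set. We obtain them from the logarithm of a maximal function, following Coifman and Rochberg~\cite{CR80}.

\begin{lemma}\label{lem:cutoff}
Let $t\ge1$, $r=2^{-t}$ and $0<\kappa\le1$, with $8r^{\kappa/2}\le1$. Let $G\subset\R$ be open, with $\lambda(G\cap Q)\le8r^\kappa|Q|$ for all intervals $Q$ of length at least $r$. There is a polygonal $\psi:\R\to[0,1]$ such that $\psi(x)\ge\frac12$ whenever $[x-r^2,x+r^2]\subset G$, and, for compact intervals $Q$,
\[
 \av{\psi}_Q\le Cr^{\kappa/2}\ \text{ if }|Q|\ge r,\qquad
 \Lip\psi\le\frac{C}{\kappa tr^2},\qquad
 \av{\psi}_Q-\min_Q\psi\le\frac{C}{\kappa t}.
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume that $G$ is nonempty. Put
\[
 M(x):=\sup_{\rho\ge r^2}\frac{\lambda(G\cap[x-\rho,x+\rho])}{2\rho},\qquad
 \psi_0:=\Big(1+\frac{2\log_2M}{\kappa t}\Big)_+ .
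\]
Then $0\le\psi_0\le1$, and $\psi_0(x)=1$ if $[x-r^2,x+r^2]\subset G$. Also $\psi_0>0$ only where $M>r^{\kappa/2}$. The radii $\rho\ge r$ contribute at most $8r^\kappa\le r^{\kappa/2}$ to the supremum. If $x\in Q$ and $|Q|\ge r$, the smaller radii involve only $G\cap3Q$. The weak type inequality for the maximal function thus gives $\lambda\{x\in Q:\psi_0(x)>0\}\le Cr^{\kappa/2}|Q|$. This is the first bound for $\psi_0$.

Enlarging the radius by $|x-x'|$ shows that $M(x)\le(1+|x-x'|/r^2)M(x')$. This gives the second bound, and also the third when $|Q|\le r^2$. If $|Q|>r^2$, let $m:=\min_QM$. At points of $Q$, the radii $\rho\ge|Q|$ contribute at most $2m$. Moreover $\lambda(G\cap3Q)\le4m|Q|$. The weak type inequality yields $\lambda\{x\in Q:M(x)>\ell m\}\le C|Q|/\ell$ for $\ell\ge2$. Hence $\av{\log(M/m)}_Q\le C$, which gives the third bound.

Finally, let $\xi>0$ be a small rational. Interpolating rational values on a fine rational grid gives a polygonal $\psi_1$ with $|\psi_1-\psi_0|\le\xi$ and $\Lip\psi_1\le\Lip\psi_0+1$. The function $\psi:=(\psi_1-\xi)_+$ lies between $\psi_0-2\xi$ and $\psi_0$, and it has all the stated properties.
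\end{proof}

The next proposition is the building block for Theorems~\ref{thm:example} and~\ref{thm:borel}.

\begin{prop}\label{prop:bump}
Let $\Omega$ and $\omega$ be as in Theorem~\ref{thm:example}. Let $J$ be a dyadic interval and $A$ a rational-affine map with slope in $(\frac12,2)$. There is a constant $C$ such that, for every sufficiently small rational $\alpha>0$, there is a twice differentiable $\varphi:\R\to\R$ which vanishes outside $J$ and has the following properties.
\begin{enumerate}[(a)]
\item The map $f=A+\varphi$ satisfies $\frac12<f'<2$ and $f(\calN_b)=\calN_b$ for every $b\ge2$.
\item On $J^*$, the function $\varphi$ is rational-affine with slope $\alpha$. Every interval has a subinterval on which $\varphi$ is rational-affine.
\item $|\varphi''|\le C\alpha$, and $\varphi''$ satisfies (ii) and (iii) of Theorem~\ref{thm:example} with the right sides multiplied by $C\alpha$.
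\item $m_\R(\varphi'';\eta,r)\le\Omega(\eta,r)$ for every $\eta>0$ and all sufficiently small $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Whenever a Weyl sum of $x$ or of $f(x)$ is large on a range of scales, we lower $|f''|$ near $x$ by a small amount. At a nonnormal point this happens infinitely often with the same amount, so $f''$ reaches zero after finitely many steps. Below, the constants $C$ do not depend on $\alpha$ or on the stage $n$.

\emph{Step 1: parameters.} Put $t_n=2^n$ and $r_n=2^{-t_n}$, so that $r_{n+1}=r_n^2$. An \emph{$n$-interval} is a dyadic interval of length $r_n$. Let $\kappa_k$ and $s_k$ be as in Lemma~\ref{lem:LD}. Since $\Omega$ is not tame, there are rationals $1\ge\eta_1>\eta_2>\cdots$ tending to zero with
\begin{equation}\label{eq:eta}
 \Omega(\eta_k,r)\ge r^{\kappa_k/8}\qquad\text{for each $k$ and all sufficiently small }r .
\end{equation}
Set $a_k:=\alpha2^{-k}\kappa_k\eta_k$. Choose $n_1<n_2<\cdots$, independently of $\alpha$, such that $r_{n_1}\le|J|/4$ and
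\begin{equation}\label{eq:active}
 t_n\ge\max\{s_k,32\pi k^2\},\qquad r_n^{\kappa_k/4}\le\min\{2^{-k-12}/t_n,\ \omega(r_{n+2})\}\qquad(n\ge n_k).
\end{equation}
This is possible because $r_{n+2}=r_n^4$. We call $k$ \emph{active} at stage $n$ if $n\ge n_k$. By \eqref{eq:active},
\begin{equation}\label{eq:sigma}
 \sigma_n:=\sum_{k\text{ active}}r_n^{\kappa_k/2}\le2^{-12}t_n^{-1}\min\{1,\omega(r_{n+2})\}.
\end{equation}

\emph{Step 2: the induction.} We construct polygonal functions $u_n$, $n\ge n_1$, supported in $J$, and put
\[
 f_n(x):=A(x)+\int_{-\infty}^x(x-y)u_n(y)\,dy .
\]
Fix a polygonal function $w$, supported in $J$ and vanishing on $J^*$, which has integral $1$ over the first quarter of $J$ and satisfies $\int w=\int yw(y)\,dy=0$. One tent function in the first quarter and two in the last will do. Let $u_{n_1}:=\alpha w$.

Suppose that $u_n$ is given and that $\frac12<f_n'<2$. For active $k$, let
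\[
 X_{k,n}:=\{x:\ V_k(x;t_n,t)>2t/k\text{ for some }t\in[t_n,t_{n+1}]\},
\]
and let $G_{k,n}$ be the open $4r_{n+1}$-neighborhood of $X_{k,n}\cup f_n^{-1}(X_{k,n})$. By \eqref{eq:lip} and \eqref{eq:active}, this set lies in $B_k(t_n)\cup f_n^{-1}(B_k(t_n))$. Lemma~\ref{lem:LD} gives $\lambda(G_{k,n}\cap Q)\le8r_n^{\kappa_k}|Q|$ for $|Q|\ge r_n$. Let $\psi_{k,n}$ be the corresponding function from Lemma~\ref{lem:cutoff}, and put $\psi_n:=\sum_{k\text{ active}}a_k\psi_{k,n}$. Then
\begin{equation}\label{eq:psi}
 \av{\psi_n}_Q\le C\alpha\sigma_n\ \text{ if }|Q|\ge r_n,\qquad
 \Lip\psi_n\le\frac{C\alpha}{t_nr_{n+1}},\qquad
 \av{\psi_n}_Q-\min_Q\psi_n\le\frac{C\alpha}{t_n}.
\end{equation}
For $\ell\ge0$, let $\Theta(z,\ell):=(z-\ell)_+-(-z-\ell)_+$. This moves $z$ towards zero by $\ell$, stopping at zero, and it is $1$-Lipschitz in each variable. Put $v_n:=\Theta(u_n,\psi_n)$.

We now restore two moments on each $n$-interval $Q$. Let $H_n$ be the union of the $(n+1)$-intervals contained in $G_{k,n}$ for some active $k$, and let $\chi:=\min\{1,\dist(\cdot,H_n)/r_{n+1}\}$. We have
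\[
 \lambda\{x\in Q:\chi(x)<1\}\le3\lambda(H_n\cap3Q)\le72\sigma_n|Q|\le|Q|/16 .
\]
Take the tent functions of height $1$ on the first and last quarters of $Q$, and let $\phi_-$ and $\phi_+$ be their minima with $\chi$. Each has integral at least $|Q|/16$, and their barycenters are at least $|Q|/2$ apart. Hence a unique linear combination $p_n$ of $\phi_-$ and $\phi_+$ has the same integral and first moment on $Q$ as $u_n-v_n$. Its coefficients are rational. Taking first moments about the two barycenters shows that they are at most $32\av{|u_n-v_n|}_Q$ in modulus. Doing this on every $Q$ defines a polygonal function with
\begin{equation}\label{eq:patch}
 |p_n|\le C\alpha\sigma_n,\qquad\Lip p_n\le C\alpha\sigma_n/r_{n+1},\qquad p_n=0\ \text{ on }H_n .
\end{equation}
Set $u_{n+1}:=v_n+p_n$. The constants in \eqref{eq:psi} and \eqref{eq:patch} are absolute, $|u_{n+1}|\le|u_n|+|p_n|$, and $\sum\sigma_n\le1$. So $|u_n|\le C\alpha$ at all stages. For small $\alpha$, all $f_n'$ stay in a compact subset of $(\frac12,2)$, and the induction continues.

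\emph{Step 3: the limit.} The inequality $|u_{n+1}-u_n|\le|u_n|-|u_{n+1}|+2|p_n|$ shows that $u_n$ converges at every point, to a function $u$ with $|u|\le C\alpha$. Define $f$ from $u$ as $f_n$ was defined from $u_n$, and let $\varphi:=f-A$. We have
\begin{equation}\label{eq:pointwise}
 |u-u_n|\le\sum_{j\ge n}(\psi_j+|p_j|),
\end{equation}
and $\Lip u_{n+1}\le\Lip u_n+\Lip\psi_n+\Lip p_n$. Thus \eqref{eq:sigma}--\eqref{eq:patch} give
\begin{equation}\label{eq:tail}
 \Lip u_n\le\frac{C\alpha}{t_nr_n},\qquad
 \av{|u-u_n|}_Q\le\frac{C\alpha}{t_n}\min\{1,\omega(r_{n+2})\}\quad\text{if }|Q|\ge r_n .
\end{equation}
By the moment conditions, $f_{n+1}-f_n$ and its derivative vanish at the endpoints of all $n$-intervals. Therefore $|f_{n+1}-f_n|\le C\alpha\sigma_nr_n^2$, and for small $\alpha$,
\begin{equation}\label{eq:close}
 |f-f_n|\le r_{n+1}/2 .
\end{equation}
If $u_n$ vanishes on an $n$-interval, then so do all later $u_j$, and $f=f_n$ there. Since $f_n$ is rational at rational points, $f$ is rational-affine on such an interval. Taking $n=n_1$ shows that $\varphi$ vanishes outside $J$ and is rational-affine with slope $\alpha$ on $J^*$.

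\emph{Step 4: preservation of normality.} Suppose that $x\notin\calN$ or $f(x)\notin\calN$. By Lemma~\ref{lem:glue}, there is a $k$ such that $x\in X_{k,n}$ or $f(x)\in X_{k,n}$ for infinitely many $n\ge n_k$. For these $n$, \eqref{eq:close} shows that $x$ is within $r_{n+1}$ of $X_{k,n}\cup f_n^{-1}(X_{k,n})$. Let $Q_n$ be an $(n+1)$-interval containing $x$. Then $3Q_n\subset G_{k,n}$, so $\psi_n\ge a_k/2$ and $p_n=0$ on $Q_n$. Hence
\[
 |u_{n+1}|\le(|u_n|-a_k/2)_+\qquad\text{on }Q_n .
\]
Letting $n\to\infty$ at the point $x$ gives $u(x)=0$. By \eqref{eq:tail}, it follows that $\max_{Q_n}|u_n|\to0$. So $u_{n+1}$ vanishes on $Q_n$ for some $n$, and $f$ is rational-affine on $Q_n$. Now \eqref{eq:Wall} shows that $x\in\calN_b$ if and only if $f(x)\in\calN_b$. This equivalence also holds when $x$ and $f(x)$ both lie in $\calN$, which proves (a). Applying the argument to rational $x$ completes the proof of (b).

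\emph{Step 5: the second derivative.} Let $Q$ be a compact interval with $r_{n+1}<|Q|\le r_n$, where $n\ge n_1$, and let $x\in Q$. Put $z:=\Theta(u_n(x),\min_Q\psi_n)$. On $Q$,
\[
 |u-z|\le|u-u_{n+1}|+|p_n|+|u_n-u_n(x)|+\big(\psi_n-\min_Q\psi_n\big).
\]
By \eqref{eq:psi}, \eqref{eq:patch} and \eqref{eq:tail}, we get $\av{|u-z|}_Q\le C\alpha/t_n$. Hence $\osc(u,Q)\le C\alpha/\log(1/|Q|)$. Moreover, $z$ lies between $u_n(x)$ and $v_n(x)$, which both tend to $u(x)$. So every $x$ is a Lebesgue point of $u$, and $\varphi''=u$ everywhere.

If $r_{n+2}<\tau\le r_{n+1}$ with $n\ge n_1$, then \eqref{eq:tail} gives
\[
 \|\Delta_\tau u\|_{L^1}\le\|\Delta_\tau u_n\|_{L^1}+2\|u-u_n\|_{L^1}\le C\alpha\big(\tau^{1/2}+\omega(r_{n+2})\big)\le C\alpha\,\omega(\tau).
\]
For larger $\tau$ and longer $Q$, the required bounds follow from $|u|\le C\alpha$. This proves (c).

\emph{Step 6: the gauge.} For small $\alpha$ we have $2|u|\le\eta_1$, so (d) is trivial if $\eta>\eta_1$. Otherwise choose $k$ with $\eta_{k+1}<\eta\le\eta_k$, and let $r_{n+1}<r\le r_n$ with $n$ large. Write $\sum_{j\ge n}\psi_j=\Psi_1+\Psi_2$, where $\Psi_1$ collects the terms $a_i\psi_{i,j}$ with $\kappa_it_j<\kappa_kt_n$. These terms have $i>k$ and $2^{j-n}<1/\kappa_i$, so each $i$ occurs at most $1/\kappa_i$ times. For $\alpha\le\frac18$ we obtain
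\[
 \Psi_1\le\sum_{i>k}a_i/\kappa_i\le\alpha\eta_{k+1}\le\eta/8 .
\]
For the other terms, \eqref{eq:active} gives $r_j^{\kappa_i/2}\le r_n^{\kappa_k/4}2^{-i}/t_j$. By Lemma~\ref{lem:cutoff}, $\int_J\Psi_2\le Cr_n^{\kappa_k/4}/t_n$. Markov's inequality and \eqref{eq:pointwise} now show that $|u-u_n|\le\eta/3$ outside a set of measure $o(r_n^{\kappa_k/4})$. Also $|\Delta_\tau u_n|\le C\alpha/t_n\le\eta/3$ for $0<\tau\le r$. Hence, by \eqref{eq:eta},
\[
 m_\R(u;\eta,r)\le r_n^{\kappa_k/4}\le r^{\kappa_k/8}\le\Omega(\eta_k,r)\le\Omega(\eta,r)
\]
for small $r$. This proves (d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}: a nowhere affine example}

We insert a modification into every interval. The positions are chosen so that a point which is modified infinitely often is normal in no base, and neither is its image.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $F_j$ be the set of $x$ such that, for some base $b\le j+1$, we have $|\sum_{0\le i<n}e(b^ix)|\le n/2$ for all $n\ge j$. For each $b$ this condition defines a closed set which contains no endpoint of a cell in base $b$. So the $F_j$ are closed and nowhere dense. They increase with $j$, and their union contains $\bigcup_b\calN_b$. Let $O_1,O_2,\ldots$ enumerate the open intervals with rational endpoints. Note that the gauges $\Omega_j(\eta,r):=2^{-j}\Omega(2^j\eta,r)$ are not tame.

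Start with $f_0(x)=x$. Suppose that $\frac12<f_{j-1}'<2$, that $f_{j-1}$ maps each $\calN_b$ onto itself, and that it is rational-affine on a subinterval of every interval. Choose a dyadic interval $J_j\subset O_j$ on which $f_{j-1}$ agrees with a rational-affine map $A$. We require that $J_j$ avoid $F_j\cup f_{j-1}^{-1}(F_j)$ and the endpoints of $J_i$ and $J_i^*$ for all $i<j$. Let $\varphi_j$ be given by Proposition~\ref{prop:bump} for $\Omega_j,\omega,J_j,A$, with $C\alpha\le4^{-j}$. Then $f_j:=f_{j-1}+\varphi_j$ again has the three properties.

The series $f:=f_0+\sum_j\varphi_j$ converges uniformly together with its first two derivatives. Thus $f$ is twice differentiable, $\frac12\le f'\le2$ and $|f''|\le1$, and (ii) and (iii) hold. Further,
\[
 m_\R(f'';\eta,r)\le\sum_jm_\R(\varphi_j'';2^{-j}\eta,r).
\]
Since $|\varphi_j''|\le4^{-j}$, only the finitely many terms with $2^j\eta<2$ can be non-zero. For small $r$ the $j$th term is at most $2^{-j}\Omega(\eta,r)$. This proves (i).

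We have $f=f_j$ at the endpoints of $J_j$ and of $J_j^*$. The chords of $f$ over these two intervals have different slopes, so $f$ is not affine on $O_j$. It also follows that $f(J_j)=f_{j-1}(J_j)$, and this set avoids $F_j$. If $x$ lies in infinitely many $J_j$, then neither $x$ nor $f(x)$ is normal in any base. Otherwise $f(x)=f_j(x)$ for large $j$. In both cases $x\in\calN_b$ if and only if $f(x)\in\calN_b$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:spaces}: function spaces}

We use the standard embeddings of Besov spaces and their description by finite differences; see~\cite{Triebel83}.

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
In (b), Markov's inequality gives $m_J(f'';\eta,r)\le C\omega(r)/\eta$. If the lower limit vanishes for some $\delta$, then $f''$ is tame and Theorem~\ref{thm:main} applies. Otherwise $\omega^p$ is admissible in Theorem~\ref{thm:example}. The resulting map satisfies $\|\Delta_\tau f''\|_{L^p}\le2\omega(\tau)$, because $|f''|\le1$.

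In (c), cover a compact interval $J$ by $O(1/r)$ subintervals of length $r$, so that any two points at distance at most $r/2$ lie in a common one. The John--Nirenberg inequality~\cite{JN61} on these subintervals gives
\[
 m_J(f'';\eta,r/2)\le C\exp\big(-\eta/(C\omega(r))\big).
\]
If the lower limit in (c) is zero, then $f''$ is tame with $\delta=1$. Otherwise Theorem~\ref{thm:example}(iii) provides a non-affine preserver in the class.

We turn to (a). For $s>2$, both spaces embed locally in $B^{2+\delta}_{1,\infty}$ for some $\delta\in(0,1)$. This class is rigid by (b) with $p=1$ and $\omega(r)=r^\delta$. Also $B^2_{\infty,1}\subset C^2$. For the converse, take $f$ from Theorem~\ref{thm:example} with $\Omega\equiv1$ and $\omega(r)=\exp(-\sqrt{\log(1/r)})$. It lies in $W^{2,\infty}_\loc$, which settles all cases except $B^2_{p,q}$. For this space we need $\tau^{-2}\|\Delta_\tau^3f\|_{L^p}\in L^q(d\tau/\tau)$ near $\tau=0$. If $p<\infty$, this follows from
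\[
 \tau^{-2}\|\Delta^3_\tau f\|_{L^p}\le\|\Delta_\tau f''\|_{L^p}\le2\omega(\tau)^{1/p}.
\]
For $p=\infty$, write $\Delta_\tau^3f(x)=\tau^2\int_0^3K(y)f''(x+\tau y)\,dy$ with a fixed bounded kernel $K$ of mean zero. Then (iii) gives $\tau^{-2}\|\Delta^3_\tau f\|_{L^\infty}=O(1/\log(1/\tau))$, which suffices for every $q>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:borel}: no Borel classification}\label{sec:borel}

We arrange the local modifications along a tree, as is customary in completeness proofs \cite[Section~33]{Kechris95}. This time, a point which is modified infinitely often will be a counterexample to preservation. Recall that the trees on $\N$ without an infinite branch form a complete coanalytic subset of the space of all trees \cite[Theorem~27.1]{Kechris95}.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The sets $\calN_b$ and $\calN$ are Borel and $(f,x)\mapsto f(x)$ is continuous. Hence both sets of preservers are coanalytic.

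Fix $b$, and take $\eps=\frac14$, $\Omega\equiv1$ and $\omega\equiv1$. Choose positive weights $\beta_v$ with sum $1$, indexed by the finite sequences $v$ of natural numbers. To each $v$, of length $k-1$ say, we attach a rational-affine map $A_v$ with slope in $(\frac12,2)$ and a dyadic interval $J_v$ of length $2^{-T_v}$ such that
\begin{equation}\label{eq:node}
 T_v\ge60k^2,\qquad\lambda(B_k(T_v)\cap J_v)\le|J_v|/4 .
\end{equation}
By Lemma~\ref{lem:LD}, this holds whenever $J_v$ is short enough. For the empty sequence, take the identity and a short interval in $[0,1]$.

Suppose that $J_v$ and $A_v$ are given, and let $a$ be the slope of $A_v$. Take a small irrational $\alpha_0>0$, and let $\zeta$ be given by Lemma~\ref{lem:cell} for $b$, $k$ and $\gamma=1/(a+\alpha_0)$. Apply Proposition~\ref{prop:bump} to $J_v$ and $A_v$ with a rational $\alpha$ close to $\alpha_0$. We obtain a function $\varphi_v$ with $|\varphi_v''|\le\beta_v$. On $J_v^*$, the map $A_v+\varphi_v$ agrees with a rational-affine map $A_v^*$, and the slope of $g:=(A_v^*)^{-1}$ is within $\zeta$ of $\gamma$.

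By \eqref{eq:node}, there are pairwise disjoint open intervals $O_j\subset J_v^*$, $j\in\N$, each containing a point $x_j\notin B_k(T_v)$. For each $j$, take a cell $Q\ni A_v^*(x_j)$ of large level $N\ge k$, so that $g(Q)\subset O_j$. Lemma~\ref{lem:cell} gives a biased $k$-balanced cell $Q_{vj}\subset Q$. Let $J_{vj}$ be a longest dyadic interval in the interior of $g(Q_{vj})$, and put $A_{vj}:=A_v^*$. Then $T_{vj}\le N^+\log_2b+3$. For large $N$ we have $T_{vj}\ge2T_v$, and \eqref{eq:node} holds for the sequence $vj$. Split the Weyl sums at $N\log_2b$ and $N^+\log_2b$. Using \eqref{eq:lip} to compare the first part with $x_j$ and the second with \eqref{eq:balanced}, we find
\begin{equation}\label{eq:branch}
 V_k(x;T_v,t)\le2t/k+16\pi k+4\le3t/k\qquad(x\in J_{vj},\ T_v\le t\le T_{vj}).
\end{equation}

For a tree $\calT$, define $f_\calT(x):=x+\sum_{v\in\calT}\varphi_v(x)$. The nodes $v\in\calT$ with $x\in J_v$ form a path from the root, and the partial sum along this path up to $v$ equals $A_v+\varphi_v$ on $J_v$. It follows that $f_\calT\in\mathcal X$. The map $\calT\mapsto f_\calT$ is continuous, since the weights $\beta_v$ are summable.

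If $\calT$ has no infinite branch, then for each $x$ we have $f_\calT(x)=x$ or $f_\calT(x)=(A_v+\varphi_v)(x)$ for some $v$. So $f_\calT$ preserves normality in every base. If $\calT$ has an infinite branch, let $x$ be the common point of the intervals along it. By \eqref{eq:branch} and Lemma~\ref{lem:glue}, $x\in\calN$. For each node $vj$ of the branch, $f_\calT$ agrees with $A_v^*$ at the endpoints of $J_{vj}$. By monotonicity, $f_\calT(x)$ is interior to the biased cell $Q_{vj}$. The levels of these cells tend to infinity, so $f_\calT(x)\notin\calN_b$. Thus $f_\calT$ preserves neither $\calN_b$ nor $\calN$. We have reduced the set of trees without an infinite branch continuously to each of the two sets of preservers, and the theorem follows.
\end{proof}

\end{document}
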